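# Markov selection by a total order on path laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn proved that the martingale problem for a Lévy-type operator with a continuous symbol has a conservative strong Markov solution, under a mild condition at $\xi=0$. We give a short, self-contained proof that includes the existence of solutions. We put a total order on path laws and show, by a single induction, that the greatest solutions form a strong Markov family. We also show that the version of the theorem stated for discontinuous symbols is false, and we prove a corrected version.

## 1. Introduction

A *symbol* is a Borel function $q:\mathbb R^d\times\mathbb R^d\to\mathbb C$ such that each $q(x,\cdot)$ is a Lévy exponent:
$$q(x,\xi)=-ib(x)\cdot\xi+\tfrac12\xi\cdot\Sigma(x)\xi+\int\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,1_{|y|<1}\big)\,\nu(x,dy).$$
Its operator acts on $\mathcal D=C_c^\infty(\mathbb R^d)$ by
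$$Af(x)=-\int e^{ix\cdot\xi}q(x,\xi)\hat f(\xi)\,d\xi,\qquad \hat f(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}f(x)\,dx.$$
We consider the condition
$$\varepsilon_q(R):=\sup_{|x|\le R}\ \sup_{|\xi|\le 1/R}|q(x,\xi)|\longrightarrow0\qquad(R\to\infty).\tag{1}$$

Let $\Omega$ be the space of càdlàg paths $[0,\infty)\to\mathbb R^d$. It carries coordinates $X_t$, shifts $\theta_t$, the canonical filtration $(\mathcal F_t)$, and $\mathcal F=\sigma(X_t:t\ge0)$. A *law* is a probability measure on $(\Omega,\mathcal F)$. We write $PZ$ for the expectation of $Z$ under $P$, and $\|\cdot\|$ for the supremum norm.

A law $P$ is a *solution* for $A$ if
$$M^f_t=f(X_t)-f(X_0)-\int_0^tAf(X_s)\,ds$$
is a $P$-martingale for every $f\in\mathcal D$. Solutions are thus conservative by definition. Let $\Pi_x$ be the set of solutions with $X_0=x$ a.s.

**Theorem 1.** *Let $q$ be a symbol that is continuous in $x$ and satisfies (1). Fix $\lambda>0$ and $h\in C_b(\mathbb R^d)$. There are $P^x\in\Pi_x$, $x\in\mathbb R^d$, with the following properties.*

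*(i) For every $(\mathcal F_{t+})$-stopping time $\tau$ and every $B\in\mathcal F$,*
$$P^x(\theta_\tau^{-1}B\mid\mathcal F_{\tau+})=P^{X_\tau}(B)\quad\text{a.s. on }\{\tau<\infty\}.$$

*(ii) The map $x\mapsto P^x$ is Borel, that is, $x\mapsto P^x(B)$ is Borel for every $B\in\mathcal F$.*

*(iii) For every probability measure $\mu$ on $\mathbb R^d$, $\int P^x\mu(dx)$ is a solution with initial distribution $\mu$.*

*(iv) For every $x$, $P^x$ maximises $P\int_0^\infty e^{-\lambda t}h(X_t)\,dt$ over $P\in\Pi_x$.*

This is the theorem in the introduction of Kühn [K1], in its full form [K1, Corollary 3.2]. Kühn also assumes that $q$ is locally bounded, which follows from (1) by (5) below. All statements and numbers quoted from [K1] refer to the arXiv version of March 2018. I have not compared them with the journal version.

### Previous proofs

Kühn takes existence from [K2], which refines work of Hoh [H] based on [EK, Theorem 4.5.4]. She then verifies compact containment and applies the selection theorem of Ethier and Kurtz [EK, Theorem 4.5.19].

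That theorem uses Krylov's method [Kr], as do the treatments in [SV, Chapter 12], [FR], [CoK] and [CN] and the streamlined version of Cardona and Kapitanski [CK]. The simplest form of the method known to me has three steps.

1. Show that solutions can be conditioned and spliced.
2. Maximise the functionals $P\int_0^\infty e^{-\lambda t}g(X_t)\,dt$ one after another. Show that each family of maximisers is again a measurable compact-valued map that is stable under conditioning and splicing. Pass to the intersection.
3. These functionals determine only one-dimensional marginals. A separate uniqueness argument, by induction over finite-dimensional distributions, shows that the intersection is a single law.

### What is new

We keep Step 1 and Krylov's idea of maximising, but we use *monomials* in his path functionals. Their expectations determine the whole law, and splicing acts on them by a triangular matrix with positive diagonal.

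Step 3 then disappears, as do the stability proofs in Step 2. They are replaced by the short induction in Proposition 4. Measurability reduces to the fact that projection along a compact factor preserves closed sets. One compactness lemma gives both the existence of solutions and the existence of a greatest one.

The proof (Sections 2–5) uses no measurable selection or measurable maximum theorem, no uniqueness theorem for martingale problems, and no tightness criterion in the Skorokhod topology. Its inputs are textbook facts:

- optional sampling, and Doob's regularisation theorem and maximal inequality;
- Kolmogorov's extension theorem, regular conditional distributions on the standard Borel space $\Omega$, and the monotone class and Stone–Weierstrass theorems;
- a Markov chain with kernel $K$, run by a Poisson clock of rate $n$, solves the martingale problem for $n(K-I)$;
- for a Lévy exponent $\psi$, $\operatorname{Re}\psi\ge0$, $\sqrt{|\psi|}$ is subadditive, and $e^{-t\psi}$ is a characteristic function for $t\geq 0$.

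Section 6 treats the two general theorems of [K1] on discontinuous symbols. We disprove the selection theorem [K1, Theorem 3.1] as stated and prove a corrected version. We also deduce the existence theorem [K1, Theorem 2.5] from the same compactness lemma.

## 2. The order

Fix a countable dense set $\mathcal G\subset C_0(\mathbb R^d)$. Put $(\lambda_1,g_1)=(\lambda,h)$, and let $(\lambda_j,g_j)_{j\ge2}$ enumerate $\{1,2,\dots\}\times\mathcal G$. Define
$$I_j=\int_0^\infty e^{-\lambda_jt}g_j(X_t)\,dt.$$
We list the monomials in the $I_j$ so that each comes after its proper divisors. With $p_j$ the $j$-th prime, put
$$F_n=\prod_jI_j^{a_j}\quad\text{for } n=\prod_jp_j^{a_j},\qquad m(P)=(PF_1,PF_2,\dots).$$
Thus $F_1=1$ and $F_2=I_1$.

Write $P_k\Rightarrow P$ if all finite-dimensional distributions converge weakly. The *splice* $\omega\otimes_t\eta$ is the path equal to $\omega(s)$ for $s<t$ and to $\eta(s-t)$ for $s\ge t$.

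**Lemma 2.**

*(a) The map $m$ is injective. If $x\mapsto m(P^x)$ is Borel, so is $x\mapsto P^x$.*

*(b) If $P_k\Rightarrow P$, then $m(P_k)\to m(P)$ coordinatewise.*

*(c) There are bounded continuous adapted processes $c_{nk}$, with $c_{nn}>0$, such that*
$$F_n(\omega\otimes_t\eta)=\sum_{k\le n}c_{nk}(t,\omega)\,F_k(\eta).\tag{2}$$

*Proof.* (a) The functions $e^{-kt}$, $k\ge1$, span a dense subspace of $L^1(0,\infty)$, by the substitution $u=e^{-t}$ and Weierstrass' theorem. So for $g\in\mathcal G$ the variable $\delta^{-1}\int_t^{t+\delta}g(X_s)\,ds$ is $\sigma(I_1,I_2,\dots)$-measurable. Its limit as $\delta\downarrow0$ is $g(X_t)$. Hence the $F_n$ generate $\mathcal F$. They are bounded and closed under multiplication, so both claims follow from the functional monotone class theorem.

(b) Write $F_n$ as a multiple time integral, and use Fubini's theorem and dominated convergence.

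(c) We have
$$I_j(\omega\otimes_t\eta)=\int_0^te^{-\lambda_js}g_j(\omega(s))\,ds+e^{-\lambda_jt}I_j(\eta).$$
Multiply out. Only divisors $k$ of $n$ occur, and $c_{nn}=\exp(-t\sum_ja_j\lambda_j)$. ∎

Declare $P\prec Q$ if $PF_n<QF_n$ at the first index $n$ where $m(P)$ and $m(Q)$ differ. By (a), this is a total order on laws. **We will take $P^x$ to be the greatest element of $\Pi_x$.**

The functionals $I_j$ are Krylov's, and [CK] uses the fact that they separate paths to select deterministic semiflows. Formula (2) is an elementary analogue of Chen's identity for iterated integrals.

## 3. Greatest solutions are strong Markov

This section needs only the following property of $A$. In Section 4 we check it for every symbol satisfying (1).
$$\text{Each }Af\text{ is bounded and Borel, and }\{(f,Af):f\in\mathcal D\}\text{ is separable for }\|\cdot\|.\tag{3}$$

A *test* is a variable
$$Z=H\,(M_t^f-M_s^f),$$
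where $s<t$, $f\in\mathcal D$, and $H$ is a finite, possibly empty, product of variables $g(X_r)$ with $g\in\mathcal G$ and $r\le s$. By the monotone class theorem, $P$ is a solution if and only if $PZ=0$ for all tests.

Countably many tests suffice. By right-continuity we may take all times rational, and by (3) we may take $f$ in a countable set.

The next lemma is classical; compare [SV, Chapter 6].

**Lemma 3.** *Let $P\in\Pi_x$, and let $\tau$ be a bounded $(\mathcal F_{t+})$-stopping time.*

*(a) Let $Q_\omega$ be a regular conditional distribution of $\theta_\tau$ given $\mathcal F_{\tau+}$ under $P$. Then $Q_\omega\in\Pi_{X_\tau(\omega)}$ for $P$-a.e. $\omega$.*

*(b) Let $y\mapsto P^y\in\Pi_y$ be Borel. Let $P'$ be the law of $\omega\otimes_{\tau(\omega)}\eta$ under $P(d\omega)P^{X_\tau(\omega)}(d\eta)$. Then $P'\in\Pi_x$.*

*Proof.* Let $Z=H(M_t-M_s)$ be a test, with $M=M^f$. The process $M$ is right-continuous and bounded on bounded intervals, so it is also an $(\mathcal F_{t+})$-martingale under $P$.

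(a) We have $Z\circ\theta_\tau=(H\circ\theta_\tau)(M_{\tau+t}-M_{\tau+s})$, and $H\circ\theta_\tau$ is $\mathcal F_{(\tau+s)+}$-measurable. Optional sampling gives $Q_\omega Z=0$ a.s., and only countably many tests are needed. Since $X_\tau$ is $\mathcal F_{\tau+}$-measurable, $Q_\omega$ starts at $X_\tau(\omega)$ a.s.

(b) Put $\zeta=\omega\otimes_\tau\eta$. Almost surely $\eta(0)=\omega(\tau)$, so $\zeta(0)=x$ and
$$Z(\zeta)=H(\zeta)\,(M_{t\wedge\tau}-M_{s\wedge\tau})(\omega)+H(\zeta)\,(M_{(t-\tau)^+}-M_{(s-\tau)^+})(\eta),$$
where $\tau=\tau(\omega)$ throughout. The first term vanishes unless $\tau>s$, and in that case $H(\zeta)=H(\omega)$. So it has mean zero by optional stopping. For fixed $\omega$, $H(\zeta)$ is an $\mathcal F_{(s-\tau)^+}$-measurable function of $\eta$. So the second term has mean zero under $P^{X_\tau(\omega)}(d\eta)$. ∎

**Proposition 4.** *Suppose that each $\Pi_y$ has a greatest element $P^y$, and that $y\mapsto P^y$ is Borel. Then Theorem 1(i) holds.*

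*Proof.* First let $\tau$ be bounded. Take $P=P^x$, with $Q_\omega$ and $P'$ as in Lemma 3, and put
$$\Delta_n(\omega)=P^{X_\tau(\omega)}F_n-Q_\omega F_n.$$
Apply (2) to $\omega\otimes_\tau\eta$ and to $\omega=\omega\otimes_\tau\theta_\tau\omega$. Since $c_{nk}(\tau)$ is $\mathcal F_{\tau+}$-measurable,
$$P'F_n-PF_n=\sum_{k\le n}P\big[c_{nk}(\tau)\,\Delta_k\big].\tag{4}$$
Suppose that $\Delta_k=0$ a.s. for all $k<n$.

- Since $P^{X_\tau}$ is greatest in $\Pi_{X_\tau}$, which a.s. contains $Q_\omega$, we have $\Delta_n\ge0$ a.s.
- By (4), $P'F_k=PF_k$ for $k<n$. Since $P$ is greatest in $\Pi_x$, which contains $P'$, we have
$$0\ge P'F_n-PF_n=P[c_{nn}(\tau)\Delta_n].$$

As $c_{nn}>0$, this forces $\Delta_n=0$ a.s. By induction all $\Delta_n$ vanish a.s., and Lemma 2(a) gives $Q_\omega=P^{X_\tau(\omega)}$ a.s.

For general $\tau$, apply this to $\tau\wedge N$ on the event $\{\tau<N\}$, and let $N\to\infty$. ∎

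## 4. Compactness and existence

### Estimates

The following cut-off estimates are of a kind that goes back to Schilling [S]. Let $q$ be any symbol. Subadditivity of $\sqrt{|q(x,\cdot)|}$ gives $|q(x,\xi)|\le N^2|q(x,\xi/N)|$ for integers $N\ge1$. Taking $N=\lfloor R|\xi|\rfloor+1$, we get
$$|q(x,\xi)|\le(1+R|\xi|)^2\,\varepsilon_q(R)\qquad(|x|\le R).\tag{5}$$
Hence, for $f\in\mathcal D$,
$$|Af(x)|\le\varepsilon_q(2R)\int(1+2R|\xi|)^2|\hat f(\xi)|\,d\xi\qquad(|x|\le2R).\tag{6}$$

Fix $\chi\in\mathcal D$ with $0\le\chi\le1$, equal to $1$ on $\{|x|\le\frac12\}$ and supported in $\{|x|<1\}$. Put $\chi_R=\chi(\cdot/R)$ and $c=\int(1+2|\xi|)^2|\hat\chi(\xi)|\,d\xi$. For $f=\chi_R$, the right side of (6) equals $c\,\varepsilon_q(2R)$.

Now let $f\in\mathcal D$ be supported in $\{|y|\le R\}$, and let $|x|\ge2R$. Then $|f|\le\|f\|\chi_{|x|}$, and both functions vanish near $x$. On functions that vanish near $x$, only the jump part of $A$ contributes at $x$. Therefore
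$$|Af(x)|=\Big|\int f(x+y)\,\nu(x,dy)\Big|\le\|f\|\,A\chi_{|x|}(x)\le c\,\|f\|\,\varepsilon_q(2|x|).\tag{7}$$
Together, (6) and (7) give
$$\|A\chi_R\|\le c\sup_{r\ge2R}\varepsilon_q(r).\tag{8}$$

These bounds show that (1) implies (3). Indeed, $Af$ is Borel by Fubini's theorem. For $f$ supported in a fixed large ball, $\|f\|+\|Af\|$ is at most a constant times the norm of $\hat f$ in the separable space $L^1((1+|\xi|)^2d\xi)$.

### Compactness

We use Skorokhod's device [Sk] of extracting limits of finite-dimensional distributions, followed by Doob's regularisation, as in [EK, Theorem 4.3.6].

**Lemma 5.** *Let $q_n$ be symbols, with operators $A_n$, such that $\sup_n\varepsilon_{q_n}(R)\to0$ as $R\to\infty$. Let $P_n$ be a solution for $A_n$, and suppose that the initial distributions converge weakly to a probability measure $\mu$ on $\mathbb R^d$. Then, along a subsequence, $P_n\Rightarrow P$ for some law $P$. Along this subsequence, for $H,f,s,t$ as in a test and every $g\in C_b(\mathbb R^d)$,*
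$$P\Big[H\Big(f(X_t)-f(X_s)-\int_s^tg(X_r)\,dr\Big)\Big]=\lim_nP_n\Big[H\int_s^t(A_nf-g)(X_r)\,dr\Big].\tag{9}$$

*Proof.* By (6) and (7), $C_f:=\sup_n\|A_nf\|$ is finite for every $f\in\mathcal D$. Under every $P_n$,
$$f(X_t)+C_ft\ \text{ is a submartingale.}\tag{10}$$
The identity $(v-u)^2=(v^2-u^2)-2u(v-u)$ and the martingales $M^{f^2}$ and $M^f$ give, for $s<t$,
$$P_n\big[(f(X_t)-f(X_s))^2\big]\le\big(C_{f^2}+2\|f\|C_f\big)(t-s).\tag{11}$$

*The limit.* Let $S=\mathbb R^d\cup\{\infty\}$ be the one-point compactification, and set $f(\infty)=0$ for $f\in\mathcal D$. By a diagonal argument, choose a subsequence along which the distribution of $(X_{t_1},\dots,X_{t_k})$ converges on $S^k$, for all $k$ and all rational times.

By (11), the expectations $P_n\prod_if_i(X_{t_i})$ with $f_i\in\mathcal D+\mathbb R$ are equicontinuous in the times. Such products span a dense subspace of $C(S^k)$, so the distributions converge for all times. By Kolmogorov's theorem, the limits are the finite-dimensional distributions of an $S$-valued process $Y$. Both (10) and (11) can be written as inequalities between expectations of continuous functions on the spaces $S^k$. Hence they hold for $Y$.

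*Regularity.* Apply Doob's regularisation theorem to (10), for countably many $f\in\mathcal D$ that separate the points of $S$. Almost surely, $Y$ has one-sided limits along the rationals at every time. The process of right limits is càdlàg in $S$, and by (11) it is a modification of $Y$. Replace $Y$ by this modification.

*No explosion.* By (10) with $f=-\chi_R$, the process $1-\chi_R(Y_t)+C_{\chi_R}t$ is a nonnegative submartingale. It is at least $1$ whenever $|Y_t|\ge R$. Doob's maximal inequality and (10) with $f=\chi_R$ give
$$\mathbb P\Big(\sup_{t\le T}|Y_t|>R\Big)\le\int(1-\chi_R)\,d\mu+2TC_{\chi_R}.$$
By (8), this tends to $0$ as $R\to\infty$. So the paths of $Y$ lie in $\Omega$ a.s.; let $P$ be its law. As $(\mathbb R^d)^k$ is open in $S^k$, the portmanteau theorem gives $P_n\Rightarrow P$.

Finally, the two expectations in (9) agree when both are taken under $P_n$, because $P_n$ is a solution for $A_n$. Let $n\to\infty$, using dominated convergence in $r$ on the left. ∎

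### Existence

We approximate by chains with frozen Lévy increments, as in [BS].

**Lemma 6.** *Under the hypotheses of Theorem 1, $A\mathcal D\subset C_b(\mathbb R^d)$ and every $\Pi_x$ is nonempty.*

*Proof.* Each $Af$ is bounded by (3), and continuous by (5) and dominated convergence.

Let $K_n(y,\cdot)$ be the probability measure with characteristic function $e^{iy\cdot\xi-q(y,\xi)/n}$. It is weakly continuous in $y$, so $K_n$ is a Markov kernel. Start the chain with this kernel at $x$ and run it by a Poisson clock of rate $n$. Its law $P_n$ is a solution for $A_n=n(K_n-I)$, whose symbol is
$$q_n=n\,(1-e^{-q/n}).$$
Since $\operatorname{Re}q\ge0$, we have $|q_n|\le|q|$ and $|q_n-q|\le|q|^2/(2n)$.

The second bound and (5) show that $A_nf\to Af$ locally uniformly. The first bound and (7) show that $A_nf$ and $Af$ vanish at infinity, uniformly in $n$. Hence $\|A_nf-Af\|\to0$. Lemma 5 applies because $\varepsilon_{q_n}\le\varepsilon_q$, and (9) with $g=Af$ shows that the limit law belongs to $\Pi_x$. ∎

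## 5. Proof of Theorem 1

Let $J=\prod_n[-\|F_n\|,\|F_n\|]$, a compact metrisable space, and put
$$G=\{(x,m(P)):x\in\mathbb R^d,\ P\in\Pi_x\}\subset\mathbb R^d\times J.$$
Every section $G_x$ is nonempty by Lemma 6.

The set $G$ is closed. Suppose that $P_k\in\Pi_{x_k}$, $x_k\to x$ and $m(P_k)\to z$. Lemma 5, with $A_k=A$ and $g=Af$, gives a subsequential limit $P\in\Pi_x$. By Lemma 2(b), $m(P)=z$.

For $a\in\mathbb R^{n-1}$, define
$$u_n(x,a)=\max\{z_n:\ z\in G_x,\ (z_1,\dots,z_{n-1})=a\},\qquad\max\emptyset=-\infty.$$
For real $\alpha$, the set $\{u_n\ge\alpha\}$ is the projection of the closed set $G\cap\{z_n\ge\alpha\}$ along a compact factor. It is therefore closed, so $u_n$ is Borel. Hence the recursively defined functions
$$v_n(x)=u_n\big(x,v_1(x),\dots,v_{n-1}(x)\big)$$
are Borel.

By induction, $G_x$ contains a point beginning with $v_1(x),\dots,v_n(x)$, for every $n$. Since $G_x$ is closed, it contains $v(x)=(v_n(x))_n$. By construction, $v(x)$ is its lexicographically greatest point.

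Thus $\Pi_x$ has a greatest element $P^x$, with $m(P^x)=v(x)$. Lemma 2(a) gives (ii), and Proposition 4 gives (i). Integrating the test identities $P^xZ=0$ against $\mu$ gives (iii). Since $F_1=1$, the law $P^x$ maximises $PF_2=PI_1$ over $\Pi_x$, which is (iv). ∎

## 6. Discontinuous symbols

Nothing in this section is needed for Theorem 1. We use the following facts from descriptive set theory, valid in Polish spaces [Ke].

- **(D1)** There are disjoint coanalytic sets in $\mathbb R$ that no Borel set separates (Novikov; [Ke, §35.A]).
- **(D2)** A Borel subset of a product, all of whose sections are nonempty, contains the graph of a universally measurable function (Jankov–von Neumann; [Ke, 18.1]).
- **(D3)** An injective Borel image of a Borel set is Borel (Lusin–Souslin; [Ke, 15.1]).
- **(D4)** A Borel set with compact sections has a Borel projection [Ke, 18.18].

### 6.1. Existence of solutions cannot replace continuity

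Theorem 3.1 of [K1] asserts (i)–(iv), with $0\le h\in C_0(\mathbb R^d)$, for every locally bounded Borel symbol that satisfies (1) and admits a solution for each initial distribution. Its proof drops the continuity of $Af$ from [EK, Lemma 4.5.11(b)]. Without continuity, however, a limit of solutions need not be a solution, and the assertion fails.

In both examples below, $q(x,\xi)=-ib(x)\cdot\xi$ with $b$ Borel and $|b|\le1$. Thus $A=b\cdot\nabla$ and $\varepsilon_q(R)\le1/R$. By the chain rule, every law carried by integral curves $X_t=X_0+\int_0^tb(X_s)\,ds$ is a solution.

**Example 7 (failure of (iv)).** Let $d=1$. Put $b=0$ on $\{1/n:n\ge1\}$ and $b=1$ elsewhere. The curves $X_0+t$ give a solution for every initial distribution.

Take $h(x)=e^{-x^2}$. The curves $\min(t,1/n)$ are integral curves from $0$. So the supremum in (iv) at $x=0$ equals $1/\lambda$. A maximiser would have $X\equiv0$ a.s. But then $M_t^f=-tf'(0)$, which is not a martingale if $f'(0)\ne0$. Hence no maximiser exists.

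**Example 8 (no Borel family of solutions).** First note that every solution for $A=b\cdot\nabla$ is carried by integral curves. Indeed, integration by parts gives the standard identity
$$P\big[(M_t^f)^2\big]=P\int_0^t\big(A(f^2)-2fAf\big)(X_s)\,ds,$$
and here the right side is zero. Apply this to $f(x)=x_i\chi_R(x)$ and let $R\to\infty$.

Let $C_+,C_-\subset\mathbb R$ be as in (D1), and let $T_+,T_-$ be the open upper and lower halves of the unit circle. The analytic sets $\mathbb R\setminus C_\pm$ are the projections of Borel sets $B_\pm\subset\mathbb R\times T_\pm$. These analytic sets cover $\mathbb R$, so every section $B_a$ of $B=B_+\cup B_-$ is nonempty.

On $\mathbb R\times\mathbb R^2$, put $b(a,w)=(0,\beta(a,w))$, where
$$\beta(a,w)=\begin{cases}(1,0),&w=0,\\ w/|w|,&w\ne0\text{ and }w/|w|\in B_a,\\ 0,&\text{otherwise.}\end{cases}$$

The integral curves from $(a,0)$ are exactly the rays $t\mapsto(a,te)$ with $e\in B_a$. These rays are clearly integral curves. Conversely, on any interval where $w\ne0$, the direction $w/|w|$ is constant and $|w|$ is nondecreasing. So the zero set of $w$ is an interval containing $0$. Since $\beta(a,0)\neq0$, this interval is $\{0\}$. The constant direction must then lie in $B_a$, and the speed is $1$.

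From $(a,w)$ with $w\ne0$, the path $(a,w+t\beta(a,w))$ is an integral curve. By (D2), we can therefore choose an integral curve from every point in a universally measurable way. The image of any initial distribution under this choice is a solution.

Now suppose that $x\mapsto P^x\in\Pi_x$ is Borel. Then
$$U=\{a:\ P^{(a,0)}(X_1\in\mathbb R\times T_+)>0\}$$
is a Borel set. If $a\in C_-$, then $B_a\subset T_+$, so $a\in U$. If $a\in C_+$, then $B_a\subset T_-$, so $a\notin U$. This contradicts (D1).

So (ii) fails for every choice of solutions, and there is not even a Borel transition function. I make no claim about the weaker statement in which (iv) is dropped and only universal measurability is required.

### 6.2. A corrected statement

**Theorem 9.** *Let $q$ be a Borel symbol satisfying (1). Suppose that each $\Pi_x$ is nonempty and is closed under the convergence $\Rightarrow$ of sequences. Then all conclusions of Theorem 1 hold.*

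*Proof.* Define $G$ as in Section 5. Its sections are compact, by Lemma 5, closedness and Lemma 2(b).

The laws on $\Omega$ form a standard Borel space. The set $\{(x,P):P\in\Pi_x\}$ is Borel, because it is defined by countably many tests and the conditions $Pg(X_0)=g(x)$, $g\in\mathcal G$. Since $m$ is injective, $G$ is Borel by (D3). The sets $\{u_n\ge\alpha\}$ are then Borel by (D4). The rest of Section 5 applies unchanged. ∎

### 6.3. Existence under a Krylov estimate

Lemma 5 also yields [K1, Theorem 2.5]. The final approximation step below is Kühn's. Her hypothesis of local equiboundedness is omitted because it follows from (5).

**Theorem 10.** *Let $q_n$ be symbols with $\sup_n\varepsilon_{q_n}(R)\to0$ as $R\to\infty$, and let $P_n$ be solutions for $A_n$ with initial distribution $\mu$. Let $\kappa$ be a locally finite Borel measure on $\mathbb R^d$, and let $1\le p<\infty$. Suppose that for each $T>0$ there is a constant $c_T$ with*
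$$P_n\int_0^T|u(X_s)|\,ds\le c_T\|u\|_{L^p(\kappa)}$$
*for all $n$ and all bounded Borel $u$. Let $L$ be a linear map from $\mathcal D$ to the bounded Borel functions such that, for every $f\in\mathcal D$,*
$$\inf_{g\in C_b}\Big(\limsup_n\|A_nf-g\|_{L^p(\kappa)}+\|Lf-g\|_{L^p(\kappa)}\Big)=0.$$
*Then there is a solution for $L$ with initial distribution $\mu$.*

*Proof.* Take $P$ from Lemma 5, fix $T$, and define the finite measure $\rho(B)=P\int_0^T1_B(X_s)\,ds$. Passing to the limit gives
$$\int|u|\,d\rho\le c_T\|u\|_{L^p(\kappa)}$$
for $u\in C_c(\mathbb R^d)$. Since $C_c(\mathbb R^d)$ is dense in $L^p(\kappa+\rho)$, the inequality extends to bounded Borel $u\in L^p(\kappa)$. For other bounded Borel $u$ its right side is infinite.

Let $Z$ be a test for $L$ with $t\le T$. By (9), for every $g\in C_b$,
$$|PZ|\le c_T\|H\|\Big(\limsup_n\|A_nf-g\|_{L^p(\kappa)}+\|Lf-g\|_{L^p(\kappa)}\Big).$$
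Taking the infimum over $g$ gives $PZ=0$. ∎
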